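# A Sharp Law for Repeated Crossovers Between Non-Markovian and Markovian Dynamics in a Hierarchical Environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** A qubit coupled to a cavity that leaks into a Lorentzian reservoir is known to pass from non-Markovian to Markovian dynamics and back as the memory time of the reservoir grows. We determine how far this effect can go for an arbitrary symmetric reservoir spectrum. With $N$ Lorentzian lines the crossover can occur $2N$ times, and at the critical coupling a single reservoir produces infinitely many crossovers. Above the critical coupling there is a universal limit. Let $\mathcal N_0$ be the non-Markovianity that the qubit would have with a memoryless reservoir. We prove that the largest number of Markovian windows of logarithmic width at least $s$ is asymptotic to $2\pi^2e/[s\,\mathcal N_0\ln^5(1/\mathcal N_0)]$ as $\mathcal N_0\to0$. The upper bound holds for every symmetric spectrum, and finite sums of Lorentzians attain it asymptotically.

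## I. Introduction

An open quantum system may recover some of the information that it has lost to its surroundings. Such non-Markovian behavior is detected by a growing trace distance [1] or by a failure of divisibility [2], and for a decaying qubit the two tests agree [3,4]. If the qubit is coupled directly to a resonant Lorentzian reservoir, backflow sets in when the memory time passes a single threshold [3].

An intermediate cavity changes this picture. Ma, Chen, Chen, Hedemann and Yu [5] found numerically that the threshold qubit–cavity coupling is a non-monotonic function of the reservoir memory time $\tau$. At a suitable fixed coupling the qubit is therefore Markovian inside one *window* of memory times and non-Markovian on both sides of it. For the same model, Luo and Yu [6] derived curves bounding the region where the qubit amplitude has zeros, and traced the Markovian boundary numerically. Related transitions occur in environments with several cavities, for example as an intermode coupling is varied [7–9]. These studies concern particular spectra. To our knowledge, none determines how often the crossover can recur as $\tau$ grows, or bounds the effect for a general reservoir.

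This paper answers both questions. The qubit amplitude obeys the equation of an oscillator with memory friction, and we borrow three ideas from that subject. They are the description of overdamping by real characteristic roots [10], the fact that a slow tail can hide an oscillation [11], and the test for a monotone response of a third-order system [12]. The main new step is to show that one Markovian memory time constrains the reservoir at every shorter memory time. This leads to a bound over all symmetric spectra, including its leading constant.

Section II introduces the model and reduces Markovianity to the positivity of one function. Section III states and interprets the results, and Sec. IV concludes. The proofs are in the appendices.

## II. Model, Solution and Non-Markovianity

We use the resonant Hamiltonian of Ref. [5], with $\hbar=1$:

$$
H=\frac{\omega_0}{2}\sigma_z+\omega_0a^\dagger a+\sum_k\omega_kb_k^\dagger b_k+\kappa(\sigma_+a+\sigma_-a^\dagger)+\sum_kg_k(ab_k^\dagger+a^\dagger b_k).
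\tag{1}
$$

The cavity and the reservoir start in the vacuum. We allow any spectral density

$$
J_\tau(\omega)=\frac{\Gamma}{2\pi}\,j\big((\omega-\omega_0)\tau\big),
\tag{2}
$$

where the *profile* $j$ is even, nonnegative, integrable and continuous at $0$, with $j(0)=1$. Changing $\tau$ stretches the reservoir correlation function $\alpha_\tau$ at fixed decay rate $\Gamma$. Reference [5] treats $j(x)=1/(1+x^2)$, with $\tau=1/\lambda$. As there, frequency integrals run over the whole real line.

We choose units with $\Gamma=4$, restoring $\Gamma$ when stating results, and consider $\kappa\ge\Gamma/4=1$. A hat denotes the Laplace transform, $*$ denotes convolution, and functions of time are extended by zero to $t<0$. Then

$$
\hat\alpha_\tau(p)=\frac2\pi\int\frac{p\tau\,j(x)}{p^2\tau^2+x^2}\,dx .
\tag{3}
$$

This depends only on $p\tau$ and tends to $2$ as $p\downarrow0$. For a sum of Lorentzian *lines*,

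$$
\hat\alpha_\tau(p)=\sum_i\frac{\gamma_i\lambda_i}{p+\lambda_i},\qquad \gamma_i>0,\qquad \sum_i\gamma_i=2,
\tag{4}
$$

with widths $\lambda_i$ proportional to $1/\tau$.

The qubit and cavity amplitudes satisfy $\dot G=-i\kappa B$ and $\dot B=-i\kappa G-\alpha_\tau*B$, with $G(0)=1$ and $B(0)=0$. The qubit evolves as $\rho_{ee}(t)=|G|^2\rho_{ee}(0)$ and $\rho_{eg}(t)=G\rho_{eg}(0)$. The real function $f=-\dot G/\kappa^2$ has the transform

$$
\hat f(p)=\frac1{\Phi(p)},\qquad \Phi(p)=p^2+p\,\hat\alpha_\tau(p)+\kappa^2 .
\tag{5}
$$

Now $G$ is the survival amplitude of a state with energy variance $\kappa^2$. The spectral theorem gives $|\dot G|\le\kappa$ and $|\ddot G|\le\kappa^2$, so

$$
f(0)=0,\qquad |f|\le1,\qquad|\dot f|\le1 .
\tag{6}
$$

The trace-distance non-Markovianity (NM) vanishes exactly when $|G|$ is nonincreasing [3]. Since $G$ is real, this forces $f\ge0$. Conversely, if $f\ge0$, then $G$ decreases to $1-\kappa^2\hat f(0^+)=0$. Hence

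$$
\text{the evolution is Markovian}\iff f(t)\ge0\ \text{ for all }t .
\tag{7}
$$

By Bernstein's theorem [13], this means that $\hat f$ is completely monotone, a property preserved under pointwise limits.

For given $j$ and $\kappa$, the Markovian memory times thus form a closed set $\mathcal M\subset(0,\infty)$. A *window* is a connected component of $\mathcal M$ of positive length. We measure sets of memory times by $\int d\tau/\tau$, so that $[\tau_-,\tau_+]$ has width $\ln(\tau_+/\tau_-)$. Taking suprema over all profiles, we define

$$
\Lambda(\kappa)=\sup_j\int_{\mathcal M}\frac{d\tau}{\tau},\qquad
W_s(\kappa)=\sup_j\#\{\text{windows of width}\ge s\}.
\tag{8}
$$

## III. Discussion

We begin with the memoryless reservoir, $\hat\alpha=2$. For $\kappa>\Gamma/4$,

$$
f(t)=\frac L\pi e^{-t}\sin\frac{\pi t}L,\qquad L=\frac{\pi\Gamma}{\sqrt{16\kappa^2-\Gamma^2}} .
\tag{9}
$$

The $n$th revival of $|G|$ rises from zero to $e^{-nL}$, so the NM is $\mathcal N_0=1/(e^L-1)$. Every window at such a coupling is anomalous in the sense of Ref. [5]: reservoir memory removes a backflow that is present without it.

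For one Lorentzian, $\hat f=(p+\lambda)/[p^3+\lambda p^2+(\kappa^2+2\lambda)p+\kappa^2\lambda]$. If the three poles are real, the evolution is Markovian by Appendix A. If they are $-r$ and $-\mu\pm i\Omega$, Lemma 1 below with $q=2\mu$ gives a necessary and sufficient condition. This describes the phase diagram of Ref. [5] exactly. Our first result shows that its window can be repeated at will.

**Theorem 1.** *Let $N\ge1$ and $1<16\kappa^2/\Gamma^2\le1+1/(128N^2)$. There is a profile with $N$ Lorentzian lines for which the qubit has at least $N$ windows and at least $2N$ crossovers as $\tau$ increases.*

The range of couplings here is far from optimal. The true limit is our main result.

**Theorem 2.** *There is an absolute constant $C$ such that $\Lambda(\kappa)\le Ce^L$ for every $\kappa>\Gamma/4$. As $\kappa\downarrow\Gamma/4$, for each fixed $s>0$,*

$$
\Lambda(\kappa)\sim s\,W_s(\kappa)\sim\Lambda_0:=\frac{2\pi^2e^{L+1}}{L^5}\sim\frac{2\pi^2e}{\mathcal N_0\ln^5(1/\mathcal N_0)} .
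\tag{10}
$$

*The same asymptotics hold if the suprema in Eq. (8) are restricted to finite sums of Lorentzians.*

Inverting Eq. (10), the supremum of the couplings that permit $n$ windows of width at least $s$ is

$$
\kappa_n=\frac\Gamma4\left[1+\frac{\pi^2+o(1)}{2\ln^2n}\right],\qquad n\to\infty .
\tag{11}
$$

Thus the available range of couplings shrinks only logarithmically with the number of windows.

Equation (10) has a simple interpretation. The first negative lobe of Eq. (9) lies near $t=L+1$ and has depth about $e^{-L-1}$. A weak, narrow line adds a positive tail $\gamma_i\lambda_i^2e^{-\lambda_it}$ to $f$, which can fill this lobe. Keeping it filled while $\tau$ grows by a factor $e$ uses spectral weight $L^2e^{-L-1}$. Lines that have become narrow no longer damp the cavity, however, and each loss of weight $2\pi^2/L^3$ deepens the lobe by a factor $e$. The ratio of these two weights is $\Lambda_0$. Theorem 2 shows that no symmetric spectrum, whatever its peaks or gaps, does better at leading order.

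At the critical coupling the restriction disappears.

**Theorem 3.** *For $\kappa=\Gamma/4$, the profile*

$$
j(x)=\sum_{k\ge1}\frac{2^{-k}}{1+\theta_k^2x^2},\qquad\theta_k=\exp(2^k),
\tag{12}
$$

*has infinitely many windows of unbounded width, accumulating at $\tau=0$.*

This reservoir has a positive, monotonically decaying correlation function. The qubit nevertheless crosses between the two regimes infinitely often on the way to the memoryless limit.

## IV. Conclusion

The re-entrant crossover of Ref. [5] can occur any number of times. Above the critical coupling, both the total width of the Markovian windows and the number of windows of a given minimum width obey the sharp law (10). Since the trace-distance and divisibility criteria coincide for this channel [3,4], the results hold for either.

We have assumed zero temperature, resonance and a symmetric spectrum, and we have not bounded the number of arbitrarily narrow windows. The extremal reservoirs span a very large range of line widths. They establish the limit of the effect and are not intended as experimental designs.

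## Appendix A: Factorization and Proof of Theorem 1

Consider finitely many lines $\lambda_1>\dots>\lambda_N$, and put $\lambda_{N+1}=0$. The function $\Phi(-x)$ is positive at $x=0$. It tends to $-\infty$ as $x\uparrow\lambda_i$ and to $+\infty$ as $x\downarrow\lambda_i$. It therefore has a zero $\zeta_i$ in each interval $(\lambda_{i+1},\lambda_i)$. This standard interlacing gives

$$
\frac1\Phi=\frac{\hat U}{Q},\qquad \hat U=\prod_i\left(1+\frac{\lambda_i-\zeta_i}{p+\zeta_i}\right),
\tag{A1}
$$

where $Q=p^2+2\mu p+\text{const}$ is real. Comparing coefficients gives $2\mu=\sum_i(\lambda_i-\zeta_i)$. The measure $U$ is $\delta(t)$ plus a nonnegative function. If $Q$ has real roots, $f$ is a convolution of nonnegative factors and the evolution is Markovian.

Set $z=1/(4N)$, $\gamma_2=\dots=\gamma_N=\gamma=z^3/2$ and $\gamma_1=2-(N-1)\gamma$. The hypothesis of Theorem 1 reads $1<\kappa^2\le1+N\gamma$. Take $\lambda_i=T^{-i}/\tau$ with $T$ large, and write $d_i=\sum_{k<i}\gamma_k$.

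Choose $\tau$ so that $\lambda_i$ equals a fixed number $\lambda$. As $T\to\infty$, for $0<x<\lambda$,

$$
\kappa^2-\Phi(-x)\to F_i(x)=d_ix-x^2+\frac{\gamma_i\lambda x}{\lambda-x}.
$$

For $i=1$ and $\lambda=8$,

$$
F_1(3/2)=\tfrac{24}{13}\gamma_1-\tfrac94>\kappa^2,\qquad F_1(4)\le0 .
$$

For $i\ge2$ and $\lambda=1+2z$,

$$
F_i(1)>1-N\gamma+\frac{\gamma}{2z}\ge\kappa^2,\qquad F_i(1+z)\le1-z^2+\frac{2\gamma}z=1<\kappa^2 .
$$

In each case $\Phi(-x)$ changes sign three times in $(\lambda_{i+1},\lambda_i)$ when $T$ is large, so $Q$ has real roots. The inequalities are strict, so an interval around $\tau=T^{-i}/\lambda$ is Markovian.

At $\tau=T^{-i-1/2}$, for $0\le i\le N$, we have $\hat f\to1/(p^2+d_{i+1}p+\kappa^2)$. Since $d_{i+1}\le2<2\kappa$, this is the transform of a function that changes sign. These $N+1$ memory times are therefore non-Markovian for large $T$. They separate and flank the $N$ Markovian intervals. ∎

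## Appendix B: A Sufficient Condition for Markovianity

The following is a form of the third-order test of Ref. [12].

**Lemma 1.** *Let $q,\Omega>0$, let $\mu,r$ be real, and let*

$$
\hat v=\frac{1+q/(p+r)}{(p+\mu)^2+\Omega^2}.
$$

*Put $D=\mu-r$ and $D-q+i\Omega=Re^{i\vartheta}$, with $R>0$ and $0<\vartheta<\pi$. Then $v\ge0$ if and only if $D\ge0$ and $q\ge Re^{-D(\pi+\vartheta)/\Omega}$.*

*Proof.* The function $e^{rt}v$ vanishes at $t=0$ and has derivative $(R/\Omega)e^{-Dt}\sin(\vartheta-\Omega t)$. Its local minima lie at $\Omega t=\vartheta+(2n+1)\pi$, $n\ge0$, where it equals $(q-Re^{-Dt})/(D^2+\Omega^2)$. If $D<0$, these values become negative. Otherwise the first is the smallest. ∎

For a damping constant $0\le d\le2$ with $d<2\kappa$, define

$$
h=\frac d2,\qquad\ell=\ell(d)=\frac\pi{\sqrt{\kappa^2-h^2}},\qquad\chi(t)=\frac\ell\pi e^{-ht}\sin\frac{\pi t}\ell .
\tag{B1}
$$

Thus $\hat\chi=1/(p^2+dp+\kappa^2)$, and $\ell(2)=L$ when $\kappa>1$. Because $h\le1\le\kappa$,

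$$
h=1+O(\ell^{-2}),\qquad \kappa=1+O(\ell^{-2}),\qquad\frac{\partial d}{\partial\ell}=\frac{2\pi^2}{h\ell^3}.
\tag{B2}
$$

**Lemma 2.** *For each $\varepsilon>0$ there is an $\ell_0$ with the following property. Split the lines in Eq. (4) into a finite fast group of total weight $d<2\kappa$ and a slow group. Suppose that $\ell=\ell(d)\ge\ell_0$, that all fast widths are at least $\ell^4$, and that*

$$
\sum_{\rm slow}\gamma_i\lambda_i\le\ell^{-4},\qquad
\sum_{\lambda_i\le\ell^{-1/2}}\gamma_i\lambda_i^2e^{-\lambda_i\ell}\ge(1+\varepsilon)e^{-\ell-1}.
\tag{B3}
$$

*Then the evolution is Markovian.*

*Proof.* Write $\Phi=\Phi_F-\hat\Pi_S$, where

$$
\Phi_F=p^2+\kappa^2+\sum_{\rm slow}\gamma_i\lambda_i+p\sum_{\rm fast}\frac{\gamma_i\lambda_i}{p+\lambda_i},\qquad
\Pi_S(t)=\sum_{\rm slow}\gamma_i\lambda_i^2e^{-\lambda_it}.
$$

Apply the factorization (A1) to $\Phi_F$. If $\lambda_*$ is the smallest fast width, then $\Phi_F(-\lambda_*/2)\ge\lambda_*^2/4-2\lambda_*>0$. We may therefore take every $\zeta_i\ge\ell^4/2$.

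On $|p|\le10$ we have $\Phi_F=p^2+dp+\kappa^2+O(\ell^{-4})$. By Rouché's theorem it has two zeros there, which must be those of $Q$. Hence $\sum_i(\lambda_i-\zeta_i)=2\mu<20$, and $\hat U=1+O(\ell^{-4})$ on that disc. From $Q=\hat U\Phi_F$ we obtain

$$
Q=(p+\mu)^2+\Omega^2,\qquad\mu=1+O(\ell^{-2}),\qquad\pi/\Omega=\ell+O(\ell^{-1}).
$$

A positive sum of exponentials is log-convex. Keep only the lines with $\lambda_i\le\ell^{-1/2}$, and take the tangent to the logarithm of their sum at $t=\ell$. By Eq. (B3), for all $t\ge0$,

$$
\Pi_S(t)\ge ce^{-\nu t},\qquad0<\nu\le\ell^{-1/2},\qquad c=(1+\varepsilon)e^{-(1-\nu)\ell-1}.
$$

Let $q>0$ solve $q[(\mu-\nu+q)^2+\Omega^2]=c$, so that $q=(1+o(1))c$. Factoring the cubic gives

$$
\hat v:=\frac1{Q-c/(p+\nu)}=\frac{1+q/(p+\nu-q)}{(p+\mu+q/2)^2+\Omega'^2},
\qquad \Omega'^2=\Omega^2+q(\mu-\nu)+\tfrac34q^2 .
$$

The parameters of Lemma 1 are $D=1-\nu+O(\ell^{-2})$, $R=1+o(1)$ and $\vartheta/\Omega'=1+o(1)$. Its condition becomes $q\ge(1+o(1))e^{-(1-\nu)\ell-1}$, which holds for large $\ell$. Thus $v\ge0$.

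Finally, $Z=U*\Pi_S-ce^{-\nu t}$ is nonnegative. For large $p$,

$$
\hat f=\frac{\hat U}{Q-\hat U\hat\Pi_S}=\hat U\hat v\sum_{n\ge0}(\hat Z\hat v)^n .
$$

Every term is the transform of a nonnegative function, so $f\ge0$. ∎

## Appendix C: A Necessary Condition for Markovianity

Let $1\le\kappa\le3$, and let $w$ be a positive measure of mass $2$ on $(0,\infty)$. Put

$$
\phi(p)=\int\frac{1-e^{-pu}}u\,w(du),\qquad d=w((0,1]),\qquad\eta=\int\min(u,u^{-1})\,w(du).
\tag{C1}
$$

Assume $d<2\kappa$, and define $\ell$ and $\chi$ by Eq. (B1). Throughout this appendix, norms are taken on $[0,2\ell]$ and $C$ denotes absolute constants.

We have $|\chi|\le te^{-ht}$ and $|\dot\chi|\le(1+ht)e^{-ht}\le1$. Also, either $h\ge1/2$ or $\ell<4$. Hence $\|\chi\|_\infty$, $\|\chi\|_1$ and $\|\dot\chi\|_1$ are at most $C$. So is the total variation of the measure $\ddot\chi=\delta-d\dot\chi-\kappa^2\chi$.

The function with transform $\hat V=(\phi-dp)\hat\chi$ is

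$$
V(t)=\int\left[\frac{\chi(t)-\chi(t-u)}u-\mathbf 1_{u\le1}\dot\chi(t)\right]w(du).
\tag{C2}
$$

The bracket has $L^1$ norm at most $Cu$ for $u\le1$, and at most $C/u$ for $u>1$. Therefore $\|V\|_1\le C\eta$.

Let $\mathcal K(u)=u^3e^{-u}/6$ for $u>0$, and zero otherwise. Its integral is $1$.

**Lemma 3.** *Suppose that $0\le f\le1$ and*

$$
f+V*f=\chi+E,\qquad\|E\|_\infty\le C\sigma,
\tag{C3}
$$

*for some $\sigma\ge0$. Then:*

*(a) $\eta+\sigma\ge c_0e^{-\ell}$, for an absolute constant $c_0>0$.*

*(b) If $\ell\to\infty$, $\eta^2+\sigma=o(e^{-\ell})$ and $t=\ell+1+o(1)$, then*

$$
\int_{u>1}\mathcal K(t-u)\,\frac{w(du)}u\ge(1-o(1))\,e^{-\ell-1}.
\tag{C4}
$$

*Proof.* Equation (C3) gives $\|f-\chi\|_\infty\le C(\eta+\sigma)$. The first minimum of $\chi$ lies at $t_0=\ell+(\ell/\pi)\arctan[\pi/(h\ell)]\le3\ell/2$. There $\chi(t_0)=-e^{-ht_0}/\kappa\le-e^{-\ell-1}/\kappa$. Since $f(t_0)\ge0$, part (a) follows.

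Substituting Eq. (C3) into itself gives $f=\chi-V*\chi+O(\eta^2+\sigma)$. For $\chi_2=\chi*\chi$ we have

$$
|\chi_2(u)|\le\tfrac16u^3e^{-hu},\qquad|\ddot\chi_2(u)|=|\dot\chi*\dot\chi|\le u(1+u)^2e^{-hu}.
$$

By Eq. (B2), $e^{-hu}=(1+o(1))e^{-u}$ on $[0,2\ell]$. Convolving Eq. (C2) with $\chi$ now yields

$$
-(V*\chi)(t)=\int_{u>1}\chi_2(t-u)\frac{w(du)}u+O(\eta\ell^3e^{-\ell}).
$$

The error is $o(e^{-\ell})$, and $\chi(t)=-(1+o(1))e^{-\ell-1}$. The inequality $f(t)\ge0$ gives part (b). ∎

A sum of Lorentzians satisfies $p\hat\alpha=\phi$ exactly, with

$$
w(du)=u\,\Pi(u)\,du,\qquad\Pi(u)=\sum_i\gamma_i\lambda_i^2e^{-\lambda_iu}.
$$

Equation (C3) then holds with $\sigma=0$, and

$$
d=\sum_i\gamma_i\big[1-(1+\lambda_i)e^{-\lambda_i}\big],\qquad\eta\le2\sum_i\gamma_i\min(\lambda_i,\lambda_i^{-1}).
\tag{C5}
$$

## Appendix D: Upper Bound in Theorem 2

Let $j$ be arbitrary and $\kappa>1$, and fix $\tau_*\in\mathcal M$. We bound the width of $\mathcal M\cap(0,\tau_*]$ independently of $j$ and $\tau_*$. This bounds $\Lambda$, and hence also $W_s\le\Lambda/s$.

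**Representation of the reservoir.** By Eqs. (5) and (7), $g=\kappa^2f_{\tau_*}$ is a probability density with mean $\int_0^\infty G\,dt=2/\kappa^2$. Since $G\ge\max(0,1-\kappa^2t^2/2)$, this requires $\kappa\le3/\sqrt2$. For larger couplings, $\Lambda=0$.

For $\tau=\sigma\tau_*$ with $0<\sigma\le1$, define

$$
g_\sigma(u)=\frac{g(u/\sigma)}\sigma,\qquad w_\sigma(du)=\frac{\kappa^2}\sigma\,u\,g_\sigma(u)\,du .
$$

The measure $w_\sigma$ has mass $2$ and is the image of $w_1$ under $u\mapsto\sigma u$. Its function (C1) is $\phi=\kappa^2(1-\hat g_\sigma)/\sigma$.

Evaluate Eq. (5) for memory time $\tau_*$ at the point $\sigma p$. Because $\hat\alpha_{\tau_*}(\sigma p)=\hat\alpha_\tau(p)$, this gives the exact identity

$$
\hat g_\sigma\,p\,\hat\alpha_\tau=\phi-\sigma p^2\hat g_\sigma .
\tag{D1}
$$

Insert it into $\hat g_\sigma\Phi\hat f=\hat g_\sigma$ at memory time $\tau$, and multiply by $\hat\chi$. The result is $f+V*f=\chi+E$, with

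$$
\hat E=-(1-\hat g_\sigma)\hat\chi+(p^2+\kappa^2)\hat\chi\,(1-\hat g_\sigma)\hat f+\sigma p^2\hat\chi\,\hat g_\sigma\hat f .
$$

Both $f$ and $\chi$ have Lipschitz constant at most $1$, and $g_\sigma$ has mean at most $2\sigma$. Hence $|f-g_\sigma*f|$ and $|\chi-g_\sigma*\chi|$ are at most $2\sigma$. The factors $p^2\hat\chi$ and $(p^2+\kappa^2)\hat\chi$ are transforms of measures with total variation at most $C$ on $[0,2\ell]$. Thus $\|E\|_\infty\le C\sigma$ there, and Lemma 3 applies whenever $\sigma\tau_*\in\mathcal M$.

The function $d(\sigma)=w_1((0,1/\sigma])$ is continuous and nonincreasing, with $d(0^+)=2$. In particular $\ell\le L$. Fubini's theorem gives

$$
\int_0^1\eta(\sigma)\frac{d\sigma}\sigma\le2\int_0^\infty\min(v,v^{-1})\frac{dv}v=4 .
\tag{D2}
$$

**Bound at every coupling.** By Lemma 3(a), a Markovian $\sigma$ satisfies $\sigma\ge c_0e^{-L}/2$ or $\eta\ge c_0e^{-L}/2$. The first set has width at most $L+C$. By Eq. (D2), the second has width at most $8e^L/c_0$. Hence $\Lambda\le Ce^L$.

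**Leading constant.** Let $L\to\infty$. Discard all $\sigma>e^{-2L}$ and all $\sigma$ with $\eta>L^6e^{-L}$. Their total width is at most $2L+4e^L/L^6=o(\Lambda_0)$. For the remaining Markovian values, Lemma 3(a) forces $\ell\ge L-7\ln L$, and Lemma 3(b) applies uniformly.

Put $\ell_i=L-i/L$ and $t_i=\ell_i+1$ for $0\le i\le7L\ln L$. The values of $\sigma$ with $\ell_{i+1}\le\ell\le\ell_i$ form an interval, if there are any. Call its endpoints $\sigma_i^-\le\sigma_i^+$, and discard its part with $\sigma\le2L\sigma_i^-$. This removes a further total width $O(L\ln^2L)$. Let $A_i$ be the Markovian values that remain in the $i$th interval.

On $A_i$, Eq. (C4) with $t=t_i$ reads

$$
(1-o(1))e^{-t_i}\le\int\mathbf 1_{\sigma u>1}\frac{\mathcal K(t_i-\sigma u)}{\sigma u}\,w_1(du).
\tag{D3}
$$

Only $1<\sigma u<t_i<2L$ contributes, which implies $1/\sigma_i^+<u<1/\sigma_i^-$. The $w_1$-mass of this range is $d(\sigma_i^-)-d(\sigma_i^+)$. By Eq. (B2), it is at most $(1+o(1))2\pi^2/L^4$.

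For each fixed $u$, the integral of the integrand in Eq. (D3) with respect to $d\sigma/\sigma$ is at most

$$
\int_1^\infty\mathcal K(t_i-v)\frac{dv}{v^2}=\frac{1+o(1)}{L^2}.
$$

Therefore $A_i$ has width at most $(1+o(1))2\pi^2e^{L+1-i/L}/L^6$. Summing over $i$, with $\sum_ie^{-i/L}\sim L$, gives $\Lambda\le(1+o(1))\Lambda_0$. ∎

## Appendix E: Lower Bound in Theorem 2 and Proof of Theorem 3

**A periodic modulation.** Fix $s'>s$ and $0<\varepsilon<1$. For an integer $m\ge2$, put $\Delta=s'/m$ and $\xi_k=1+\varepsilon\cos(2\pi k/m)$. Define the $s'$-periodic function

$$
S(x)=\sum_{k\in\mathbb Z}\xi_k\,\psi(k\Delta-x),\qquad\psi(y)=e^{2y}\exp(-e^y).
$$

As $m\to\infty$, the Riemann sums $\Delta\cdot S(x)$ converge uniformly to $1+\varepsilon A\cos(2\pi x/s'+\varphi)$. Here $Ae^{i\varphi}$ is Euler's gamma function at $2+2\pi i/s'$, so $0<A<1$.

Choose a level slightly above the minimum of this limit, and then fix a large $m$. We obtain a number $\beta$ with $\beta\Delta>1-\varepsilon$, a closed interval $I$ of length $s$, and a point $x_0$, such that

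$$
S>\beta\ \text{ on }I,\qquad S(x_0)<\beta .
\tag{E1}
$$

These quantities stay fixed as $L\to\infty$, and constants below may depend on them.

**The reservoir.** Let $n=\lfloor\beta\Lambda_0\rfloor$ and $n_1=\lfloor(1-\varepsilon)n\rfloor$. Take the lines

$$
\gamma_k=\frac{2\pi^2}{L^3}\frac{\xi_k}{n-k},\qquad\lambda_k=\frac{e^{k\Delta}}\tau,\qquad1\le k\le n_1 .
\tag{E2}
$$

Each has weight $O(L^2e^{-L})$, and their total weight is $O(L^{-3})$. Give the remaining weight to one line of width $e^{2n\Delta}/\tau$.

Write $\tau=Le^x$ with $L\le x\le n_1\Delta-L$, and put

$$
k_x=\frac x\Delta,\qquad Y=\frac{2\pi^2}{L^5(n-k_x)}.
$$

All estimates below are uniform in $x$. The last line has width at least $e^{n\Delta}/L$, so its contributions to $\eta$ and to $\Pi(u)$ for $u\ge1$ are negligible.

Call a line fast if its width is at least $L^4$. The slow lines have indices up to $k_x+O(\ln L)$. Since $\xi_k$ is periodic with mean $1$, the fast weight $d$ satisfies

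$$
2-d=\frac{2\pi^2}{L^3}\left[\ln\frac n{n-k_x}+o(1)\right].
$$

The value of $d$ in Eq. (C5) differs from this by $O(L^3e^{-L})$. For either value, Eq. (B2) gives

$$
\ell=L-\ln\frac n{n-k_x}+o(1),\qquad e^{-\ell-1}=(1+o(1))\,\beta Y .
\tag{E3}
$$

The widths form a geometric sequence, so $\sum_{\rm slow}\gamma_k\lambda_k=O(L^6e^{-L})$ and $\eta=O(L^2e^{-L})$.

The lines (E2) contribute

$$
\Pi(u)=\frac{YL^2}{u^2}\sum_{k=1}^{n_1}\frac{n-k_x}{n-k}\,\xi_k\,\psi\!\left(k\Delta-x+\ln\frac uL\right).
$$

The ratio $(n-k_x)/(n-k)$ is at most $1/\varepsilon$, and it tends to $1$ when $k-k_x$ is bounded. By the decay of $\psi$,

$$
\Pi(u)=(1+o(1))\,Y S(x)\quad\text{for }|u-L|\le2\sqrt L,
\tag{E4}
$$

and $\Pi(u)=O(YL^2)$ for all $u\ge1$. Omitting the lines with $\lambda_k>\ell^{-1/2}$ does not affect Eq. (E4), because they have $k\Delta-x\ge\frac12\ln L$.

**Counting windows.** If $x\in I+s'\mathbb Z$, Eqs. (E1), (E3) and (E4) verify the hypotheses of Lemma 2, with a fixed positive margin in Eq. (B3). The evolution is then Markovian.

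If $x\in x_0+s'\mathbb Z$, the left side of Eq. (C4) at $t=\ell+1$ is

$$
\int_1^\infty\mathcal K(t-u)\,\Pi(u)\,du=(1+o(1))\,YS(x_0).
$$

The right side is $(1-o(1))\beta Y$. Since $S(x_0)<\beta$, the evolution is non-Markovian.

Each full period in the allowed range of $x$ thus contributes a separate window of width at least $s$. Hence

$$
W_s\ge(1-o(1))\frac{n_1\Delta}{s'}\ge(1-o(1))(1-\varepsilon)^2\frac{\Lambda_0}{s'} .
$$

Let $\varepsilon\downarrow0$ and $s'\downarrow s$. Together with $sW_s\le\Lambda$ and Appendix D, this proves Theorem 2. ∎

**Proof of Theorem 3.** Here $\kappa=1$, $\gamma_k=2^{1-k}$ and $\lambda_k=1/(\theta_k\tau)$. The first $k$ lines have weight $2-2^{1-k}$, for which Eq. (B1) gives $\ell_k\sim\pi2^{(k-1)/2}$. Let $k$ be large.

Suppose that $\ell_k^3\le\theta_{k+1}\tau\le\ell_k^4$, and call the first $k$ lines fast. Their widths are at least $e^{2^k}\ell_k^{-4}\ge\ell_k^4$. The first sum in Eq. (B3) is $O(\ell_k^{-5})$. Line $k+1$ alone contributes at least a constant times $\ell_k^{-10}$ to the second sum. By Lemma 2, this whole interval, of width $\ln\ell_k$, is Markovian.

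At $\tau=(\theta_k\theta_{k+1})^{-1/2}$, Eq. (C5) gives

$$
\eta=O\big(e^{-2^{k-1}}\big),\qquad d=2-2^{1-k}+O\big(e^{-2^{k-1}}\big).
$$

Thus $\ell\sim\ell_k$ and $\eta=o(e^{-\ell})$. By Lemma 3(a), this memory time is non-Markovian. These points alternate with the Markovian intervals as $k\to\infty$, and both tend to $\tau=0$. ∎
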